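\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\CO{{\mathcal{O}}}
\def\OG{{\mathcal{O}G}}
\def\CB{{\mathcal{B}}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\IBr{\mathrm{IBr}}
\def\Irr{\mathrm{Irr}}
\def\tr{\mathrm{tr}}
\def\tenO{\otimes_{\mathcal{O}}}

\title{On decomposition numbers of symmetric quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kessar, Koshitani and Linckelmann proved that if the quotient of a
$p$-adic group algebra determined by an irreducible character $\chi$ is
symmetric, then either $\chi$ stays irreducible modulo $p$, or $p$
divides all of its decomposition numbers. We derive this theorem, and
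its version for more general algebras, from one dual basis formula. The
proof needs only linear algebra and Wedderburn's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\CO$ is a complete discrete valuation ring whose field of
fractions $K$ has characteristic zero and whose residue field $k$ has
prime characteristic $p$. Whenever a finite group $G$ is considered,
both fields are taken to be splitting fields for $G$. We write
$\Irr_K(G)$ and $\IBr_k(G)$ for the sets of ordinary and Brauer
irreducible characters. For $\chi\in\Irr_K(G)$, let $e(\chi)$ be the
associated central primitive idempotent of $KG$, and let $V$ be an
$\CO$-free $\OG$-module affording $\chi$. The decomposition number
$d^\chi_\varphi$ counts the composition factors of $k\tenO V$ with
Brauer character $\varphi\in\IBr_k(G)$, and $\chi$ {\it lifts} an
irreducible Brauer character if $k\tenO V$ is simple. The purpose of
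this note is to give a short proof of the following theorem of Kessar,
Koshitani and Linckelmann.

\begin{Theorem}[{\cite[Theorem 1.1]{KKL}}] \label{main}
Let $\chi$ be an irreducible character of a finite group $G$ for which
the $\CO$-algebra $\OG e(\chi)$ is symmetric. If $p$ does not divide
$d^\chi_\varphi$ for some $\varphi\in\IBr_k(G)$, then $\chi$ lifts
$\varphi$.
\end{Theorem}

We prove this in the form \ref{general} below, which also contains the
more general result \cite[Theorem 4.6]{KKL}. The argument consists in
writing down an explicit formula.

\begin{Proposition} \label{formula}
Let $E$ be an $\CO$-subalgebra of $M_n(\CO)$ which spans $M_n(K)$ over
$K$. Suppose that $E$ has a symmetrising form $s$, and let $\CB$ be an
$\CO$-basis of $E$ with dual basis $\{x^\vee\}_{x\in\CB}$. For all
$a\in E$ and $m\in M_n(\CO)$ we have
$$\tr(a)\, m\ =\ s(a)\sum_{x\in\CB}\tr(mx^\vee)\,x\ \in\ E\ .$$
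\end{Proposition}

Thus a single element of $E$ with invertible trace forces
$E=M_n(\CO)$, and a decomposition number prime to $p$ provides such an
element.

\medskip
The proof in \cite[\S 4]{KKL} starts from the fact that $s$ is
proportional to the trace, and we take this starting point from there.
That proof goes on to normalise $s$ as $\pi^{-r}\tr$, where $\pi$ is a
uniformiser, and to identify $r$ with the least exponent $t$ such that
$\pi^tM_n(\CO)\subseteq E$. This is done by two inequalities, for one of
which an extremal element is chosen, shown to span a pure submodule, and
completed to a basis, whose dual basis is then used. Finally, the form
is evaluated at primitive idempotents. Here the formula in \ref{formula}
takes the place of the normalisation, the two exponents and the purity
argument, and no idempotents have to be lifted from $k$ to $\CO$.

What we offer is the shorter route; the inclusion
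$\tr(E)M_n(\CO)\subseteq E$ itself is not new. It can be read off from
\cite[Proposition 4.2]{KKL}, or from Jacobinski's conductor formula for
symmetric orders (see \cite[Theorem 4.3]{Nebe}), and the displayed
identity is a form of the Schur relations (see \cite[\S 7.2]{GP}). None
of these results is used below.

\section{Notation and standard facts} \label{notationSection}

An $\CO$-algebra $E$ which is free of finite rank over $\CO$ is
{\it symmetric} if it has a {\it symmetrising form}. This is a linear
map $s:E\to\CO$, satisfying $s(ab)=s(ba)$ for all $a,b\in E$, such that
$a\mapsto s(a\,\cdot\,)$ is a bijection from $E$ to $\Hom_\CO(E,\CO)$.
Each $\CO$-basis $\CB$ of $E$ then has a {\it dual basis}
$\{x^\vee\}_{x\in\CB}$ in $E$, defined by $s(xy^\vee)=\delta_{xy}$ for
$x,y\in\CB$.

A finite-dimensional algebra $B$ over a field $F$ is {\it split} if its
simple modules are absolutely simple. The one result that we quote is
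Wedderburn's theorem in the following form (see e.g.\ \cite[\S 7]{Lam}):
if $T_1,\dots,T_l$ are pairwise nonisomorphic absolutely simple
$B$-modules, then the structural map $B\to\prod_{j}\End_F(T_j)$ is
surjective.

\section{Proofs of Proposition \ref{formula} and Theorem \ref{main}}
\label{proofSection}

\begin{proof}[Proof of Proposition \ref{formula}]
The set $\CB$ is a $K$-basis of $M_n(K)$, so $s$ extends to a $K$-linear
form on $M_n(K)$, still satisfying $s(bc)=s(cb)$. On the matrix units
this gives
$s(e_{ij})=s(e_{i1}e_{1j})=s(e_{1j}e_{i1})=\delta_{ij}s(e_{11})$.
Hence $s=s(e_{11})\tr$, and so $\tr(a)s(b)=s(a)\tr(b)$ for all
$b\in M_n(K)$. The coefficient of $x\in\CB$ in $m$ is $s(mx^\vee)$.
Therefore
$$\tr(a)\,m=\sum_{x\in\CB}\tr(a)\,s(mx^\vee)\,x
=\sum_{x\in\CB}s(a)\,\tr(mx^\vee)\,x\ .$$
The last sum lies in $E$, since $s(a)\in\CO$ and $mx^\vee\in M_n(\CO)$.
\end{proof}

\begin{Theorem} \label{general}
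Let $A$ be an $\CO$-algebra, finitely generated as an $\CO$-module, with
$k\tenO A$ split. Let $V$ be an $A$-module, free of finite rank over
$\CO$, such that $K\tenO V$ is an absolutely simple $K\tenO A$-module
and the image $E$ of $A$ in $\End_\CO(V)$ is symmetric. If a simple
$k\tenO A$-module $S$ occurs as a composition factor of $k\tenO V$ with
multiplicity $d$ prime to $p$, then $E=\End_\CO(V)$ and
$k\tenO V\cong S$.
\end{Theorem}

\begin{proof}
Identify $\End_\CO(V)$ with $M_n(\CO)$. By Wedderburn's theorem over
$K$, the algebra $E$ spans $M_n(K)$. By the same theorem over $k$, some
element of $A$ has trace $1$ on $S$ and acts as zero on the simple
$k\tenO A$-modules not isomorphic to $S$. Let $a$ be its image in $E$.
Adding up traces along a composition series of $k\tenO V$ gives
$\tr(a)\equiv d \pmod{J(\CO)}$, so $\tr(a)$ is invertible in $\CO$.
Now \ref{formula} yields $E=M_n(\CO)$. Thus $A$ acts on $k\tenO V=k^n$
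through all of $M_n(k)$, and $k\tenO V$ is simple. As $d\neq 0$, it is
isomorphic to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be an $\CO$-free $\OG$-module affording $\chi$. An element
$b\in\OG$ annihilates $V$ if and only if $be(\chi)=0$, so the image of
$\OG$ in $\End_\CO(V)$ is isomorphic to $\OG e(\chi)$. Apply
\ref{general} with $A=\OG$ and $d=d^\chi_\varphi$.
\end{proof}

\begin{Remark} \label{ordersRemark}
In \cite[Theorem 4.6]{KKL}, the algebra $\OG$ is replaced by an
$\CO$-algebra $A$, free of finite rank, with $K\tenO A$ split semisimple
and $k\tenO A$ split. The character $\chi$ is replaced by a simple
$K\tenO A$-module $X$, with central primitive idempotent $e(X)$, such
that $Ae(X)$ is symmetric. Take for $V$ the $A$-submodule of $X$
generated by a $K$-basis. Then $V$ is $\CO$-free, $K\tenO V\cong X$, and
$E\cong Ae(X)$ as above. By \ref{general}, either $k\tenO V$ is simple
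or all its composition multiplicities are divisible by $p$, which is the
assertion of that theorem.
\end{Remark}

\begin{Remark} \label{ringsRemark}
No property of the valuation on $\CO$ has been used. The proof of
\ref{formula} is valid over any integral domain, for $E$ free of finite
rank. The proof of \ref{general} is valid over any local integral
domain with residue characteristic $p$, complete or not.
\end{Remark}

\section{An example} \label{exampleSection}

We illustrate \ref{formula} in a case where no decomposition number is
prime to $p$. The symmetry of the algebra below is an instance of
\cite[Proposition 1.8]{KKL}.

\begin{Example}
Let $p=2$, and let $G$ be the dihedral group of order $8$ generated by
$$g=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
h=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The image $E$ of $\OG$ in $M_2(\CO)$ has basis $1,g,h,gh$. The form
$s=\frac12\tr$ maps $E$ to $\CO$ and has Gram matrix
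$\mathrm{diag}(1,1,1,-1)$ on this basis, so it is symmetrising. For
$a=1$, the formula in \ref{formula} reads
$$2e_{11}=1+g,\quad 2e_{22}=1-g,\quad 2e_{12}=h+gh,\quad
2e_{21}=h-gh\ .$$
The factor $2$ cannot be removed: $\tr(E)=2\CO$, so $e_{11}\notin E$.
The trivial module is the only simple $kG$-module, and the corresponding
decomposition number of this representation is $2$.
\end{Example}

\begin{thebibliography}{9}

\bibitem{GP} M. Geck and G. Pfeiffer, {\it Characters of finite Coxeter
groups and Iwahori--Hecke algebras}, London Math. Soc. Monographs (N.S.)
{\bf 21}, Oxford University Press, 2000.

\bibitem{KKL} R. Kessar, S. Koshitani and M. Linckelmann, {\it On
symmetric quotients of symmetric algebras}, J. Algebra {\bf 442} (2015),
423--437. Results are numbered as in arXiv:1311.3831.

\bibitem{Lam} T. Y. Lam, {\it A first course in noncommutative rings},
second edition, Graduate Texts in Mathematics {\bf 131}, Springer, 2001.

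\bibitem{Nebe} G. Nebe, {\it On the radical idealizer chain of symmetric
orders}, J. Algebra {\bf 283} (2005), 622--638. Results are numbered as
in arXiv:math/0310191.

\end{thebibliography}

\end{document}
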